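\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
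\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qq}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The cone of graded local cohomology tables in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cone of local cohomology tables of finitely generated graded modules over a polynomial ring, in every dimension and over every field. We list its extremal rays and give linear inequalities that characterize such tables up to a positive multiple. Every table is a convergent series of extremal ones with rational coefficients. In dimension $d\geq 2$ it is also a finite combination of extremal tables and at most $d-2$ further explicit tables. As applications, we characterize the cohomology tables of coherent sheaves on projective space up to a multiple, and we show that the coefficients of their Eisenbud--Schreyer decompositions are rational.
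\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a standard graded polynomial ring over a field $k$, with irrelevant ideal $\m$. Boij and S\"oderberg \cite{BS08} proposed to study Betti tables of graded $R$-modules up to a rational multiple, and conjectured a description of the resulting cone. The work of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}, Eisenbud and Schreyer \cite{ES09}, and Boij and S\"oderberg \cite{BS12} showed that this cone is generated by the tables of pure resolutions. In the same way, supernatural bundles generate the cone of cohomology tables of vector bundles on projective space \cite{ES09}. The table of an arbitrary coherent sheaf is a convergent series of supernatural tables, which may be infinite \cite{ES10}.

Erman asked for a corresponding theory for local cohomology. Let $C_d$ be the rational cone spanned by the local cohomology tables of finitely generated graded $R$-modules of dimension at most $d$, where $1\leq d\leq\dim R$. De Stefani and Smirnov \cite{DSS} found the extremal rays and the facets of $C_2$, and proved that the extremal rays generate it. Caviglia and De Stefani \cite{CDS} extended this to the subcone spanned by modules of E-depth at least $\dim R-2$. Meng \cite{Meng} treated the subcone spanned by sequentially almost Cohen--Macaulay modules, and proved that $C_d$ is \emph{not} generated by its extremal rays when $d\geq3$. To our knowledge, neither the extremal rays of $C_d$ nor a criterion for membership in $C_d$ was known for any $d\geq 3$. We give both, for all $d$.

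It is convenient to reverse the grading. The table of a module $M$ is
\[
[M]=(h^0,\ldots,h^d),\qquad h^i(x)=\dim_k\HH^i_\m(M)_{-x}\quad(x\in\ZZ),
\]
and we call $h^i$ its $i$-th column. Let $y=(y_1<\cdots<y_s)$ be a sequence of integers of length $1\leq s\leq d$, and set $y_l=\infty$ for $l>s$. We order such sequences termwise. The \emph{pure table} $\pi^y$ has entries
\[
h^i(x)=\prod_{l=2}^s|x-y_l|\qquad\text{for }1\leq i\leq s\text{ and }y_i<x<y_{i+1},
\]
and all its other entries are zero. It is the table of the module of sections of a supernatural sheaf, truncated in degree $-y_1$.

Some infinite sums of pure tables play a special role. Write $\Delta f(x)=f(x)-f(x+1)$. Take $i\geq2$ and $m\geq1$ with $i+m\leq d$, integers $y_1<\cdots<y_i<K$, and a nonzero $p\in\QQ[x]$ of degree less than $i-1$. Let $f=p/\prod_{l=2}^i(x-y_l)$. If $\Delta^{m+1}f(u)\geq0$ for all $u\geq K$, we call the series
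\[
\frac1{m!}\sum_{u\geq K}\Delta^{m+1}f(u)\;\pi^{(y_1,\ldots,y_i,u+1,\ldots,u+m)}
\]
a \emph{tail}. Its $i$-th column agrees with $p$ for $x\geq K$.

\begin{theoremx}[see Theorem \ref{thm rays}]\label{A}
Let $k$ be any field and $d\geq1$.
\begin{enumerate}
\item The extremal rays of $C_d$ are those spanned by the tables $[k(a)]$, $a\in\ZZ$, and by the pure tables.
\item Every element of $C_d$ is an entrywise convergent sum of these tables with positive rational coefficients, in which the sequences $y$ form a chain.
\item All tails belong to $C_d$. Every element of $C_d$ is the sum of at most $\max\{d-2,0\}$ tails and a finite positive rational combination of extremal tables. This bound is sharp.
\end{enumerate}
\end{theoremx}

For $d\leq2$ there are no tails, and we recover \cite[Theorem 4.6]{DSS}. For $d\geq3$, part (3) measures by how much finite decomposition fails.

We now turn to the dual description. Let $\MM_d$ be the space of tuples $h=(h^0,\ldots,h^d)$ of functions $\ZZ\to\QQ$ such that $h^i(x)=0$ for $x\ll0$, and $h^i$ agrees for $x\gg0$ with a polynomial $p_i$ of degree less than $i$. In particular $p_0=0$. By local duality, $C_d\subseteq\MM_d$. Set
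\[
\chi=\sum_{i=1}^d(-1)^{i-1}p_i,\qquad E_q=\chi+\sum_{i>q}(-1)^ih^i\quad(0\leq q\leq d).
\]
For $j\geq0$ and integers $x_0<\cdots<x_n$, define a linear functional on $\MM_d$ by
\[
L_j(x_0,\ldots,x_n)=\sum_{l=0}^n\frac{E_{\psi_j(l)}(x_l)}{\prod_{l'\neq l}(x_{l'}-x_l)},
\qquad
\psi_j(l)=\begin{cases}l+1&\text{if }l<j,\\ j&\text{if }l=j,\\ l-1&\text{if }l>j.\end{cases}
\]

\begin{theoremx}[see Theorem \ref{thm inequalities}]\label{B}
A table $h\in\MM_d$ has a positive multiple that is the local cohomology table of a finitely generated graded $R$-module if and only if its entries are non-negative and
\[
L_j(x_0,\ldots,x_d)\geq0\qquad\text{for all }0\leq j<d\text{ and all integers }x_0<\cdots<x_d.
\]
\end{theoremx}

This describes $C_d$ itself, and not only its closure. We do not claim that the list of inequalities is irredundant. The same arguments characterize the cohomology tables of coherent sheaves on $\PP^{d-1}$ up to a multiple (Corollary \ref{cor sheaves}). They also answer a question raised after \cite[Theorem 0.2]{ES10}: the coefficients of the supernatural series of a coherent sheaf are always rational (Corollary \ref{cor rational}).

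We owe much to \cite{ES10}. For $j\geq1$ the functionals $L_j$ are those of \cite[Theorem 1.2]{ES10}. The greedy algorithm of Section \ref{sec algorithm} and its notion of admissibility are adapted from that paper, with $y_1$ as an additional parameter. The functional $L_0$, which controls $\HH^1_\m$, plays the role that the growth condition of Boij and Smith \cite{BSm} has in \cite{DSS}. Two further steps are needed. In Section \ref{sec algorithm} we show that an infinite run of the algorithm can be replaced by finitely many tails. In Section \ref{sec tails} we realize every tail, up to a multiple, by a module.

\section{Notation and background}

All modules are finitely generated and graded. Taking direct sums shows that $h\in C_d$ if and only if some positive multiple of $h$ is the table of a module.

\begin{remark}\label{reduction}
As in \cite[Lemma 2.2]{DSS}, we may assume that $k$ is algebraically closed and $R=k[z_1,\ldots,z_d]$. Indeed, extending the field does not change a table. Conversely, a module over $\bar k[z_1,\ldots,z_d]$ is defined over a finite extension $k'$ of $k$, and restriction of scalars multiplies its table by $[k':k]$. By Noether normalization, the table of a module of dimension at most $d$ over any standard graded $\bar k$-algebra is the table of a module over $\bar k[z_1,\ldots,z_d]$.
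\end{remark}

For $h\in\MM_d$ we have
\begin{equation}\label{euler}
E_q=E_0+\sum_{i=1}^q(-1)^{i-1}h^i,\qquad E_d=\chi.
\end{equation}
Moreover, $E_0$ is the unique function that vanishes for $x\gg0$ and makes $E_0+\sum_{i\geq1}(-1)^{i-1}h^i$ a polynomial. We write $\chi(h)$ and $E_q(h)$ when the table has to be specified. If $h=[M]$ and $\cF=\widetilde M$, the comparison of local and sheaf cohomology gives
\begin{equation}\label{meaning}
E_0(x)=\dim_k\big(M/\HH^0_\m(M)\big)_{-x},\qquad
E_q(x)=\sum_{i<q}(-1)^i\dim_k\HH^i(\cF(-x))\quad(q\geq1).
\end{equation}

For $y=(y_1<\cdots<y_s)$, put $P_y(x)=\prod_{l=2}^s(y_l-x)$. Then $\chi(\pi^y)=P_y$, and $E_0(\pi^y)$ equals $P_y$ for $x\leq y_1$ and vanishes for $x>y_1$. Following \cite{ES09}, the K\"unneth formula shows that $\pi^y$ is the table of
\[
\bigoplus_{n\geq-y_1}\HH^0\big((\PP^1)^{s-1},\OO(n+y_2-1,\ldots,n+y_s-1)\big).
\]
Thus $\pi^y\in C_d$. For $s=1$ this module is a shift of $k[z_1]$. For $s=2$ it is a shift of the ideal $(z_1,z_2)^{y_2-y_1-1}$ of $k[z_1,z_2]$.

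We will use the Leibniz rule
\begin{equation}\label{leibniz}
\Delta^r(fg)(x)=\sum_{j=0}^r\binom rj\Delta^jf(x)\,\Delta^{r-j}g(x+j).
\end{equation}
We will also use that a rational function $f\sim\lambda x^{-e}$ with $e\geq1$ satisfies $\Delta^rf\sim\lambda\, e(e+1)\cdots(e+r-1)\,x^{-e-r}$ as $x\to\infty$.

\begin{notation}\label{tail notation}
Fix $i\geq2$ and $m\geq1$ with $s=i+m\leq d$, and fix $y_1<\cdots<y_i$. Set
\[
A(x)=\prod_{l=2}^i(x-y_l),\qquad \Pi_u=\frac1{m!}\,\pi^{(y_1,\ldots,y_i,u+1,\ldots,u+m)}\quad(u>y_i).
\]
A function $f\colon\ZZ_{>y_i}\to\QQ$ is \emph{proper} if it agrees for $x\gg0$ with $p/A$ for some $p\in\QQ[x]$ of degree less than $i-1$. For such $f$ and $K>y_i$, let
\[
\Sigma(f,K)=\sum_{u\geq K}\Delta^{m+1}f(u)\,\Pi_u.
\]
\end{notation}

\begin{lemma}\label{lem series}
The series $\Sigma(f,K)$ converges entrywise to a table $h\in\MM_d$, and each entry tends to $0$ as $K\to\infty$. Moreover:
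\begin{enumerate}
\item $E_0$ is supported in $x\leq y_1$, and $h^q$ is supported in $y_q<x<y_{q+1}$ for $1\leq q<i$;
\item $h^i(x)=0$ for $x\leq y_i$, and $h^i(x)=A(x)f(x)$ for $x\geq K$;
\item $h^s(x)=0$ for $x\leq K+m$, and the remaining columns are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Each entry of $\Pi_u$ is $O(u^m)$, whereas $\Delta^{m+1}f(u)=O(u^{-m-2})$. This proves the statements on convergence. The supports of the columns are read off from those of the $\Pi_u$. The $i$-th column of $\Pi_u$ is $A(x)\binom{u-x+m}m$ for $y_i<x\leq u$, and repeated summation gives
\[
f(x)=\sum_{u\geq x}\binom{u-x+m}m\Delta^{m+1}f(u).
\]
This proves (2).

The sum of the polynomials $\Delta^{m+1}f(u)\chi(\Pi_u)$ is $(-1)^{i-1}AG$, where
\[
G(x)=\sum_{u\geq K}\binom{u-x+m}m\Delta^{m+1}f(u)
\]
is a polynomial of degree at most $m$. It agrees with $f$ at $K,\ldots,K+m$, so it has rational coefficients. Now sum \eqref{euler} over $u$. This shows that all entries of $h$ are rational and that $h^s$ is eventually a polynomial of degree less than $s$. It also shows that $E_0(h)$ is the sum of the functions $\Delta^{m+1}f(u)E_0(\Pi_u)$.
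\end{proof}

\section{Inequalities for local cohomology tables}

For $j\geq1$ the next result is contained in \cite[Theorem 1.2]{ES10}. We give a proof that also covers $j=0$.

\begin{proposition}\label{prop positivity}
Every $h\in C_d$ satisfies $L_j(x_0,\ldots,x_d)\geq0$ for $0\leq j<d$ and $x_0<\cdots<x_d$.
\end{proposition}

\begin{proof}
The functionals do not involve $h^0$, so we may assume that $h=[M]$ with $\HH^0_\m(M)=0$. By \cite[Theorem 0.1]{ES09}, some nonzero module of finite length has a free resolution with terms $F_l=R(-x_l)^{\beta_l}$, $0\leq l\leq d$. By \cite{HK}, there is $c>0$ such that $\beta_l=c/\prod_{l'\neq l}|x_{l'}-x_l|$. Hence
\[
c\,L_j(x_0,\ldots,x_d)=\sum_{l=0}^d(-1)^l\beta_lE_{\psi_j(l)}(x_l).
\]
The complex $\widetilde F_\bullet$ is exact and locally split, so the sheaves $G_l=\widetilde F_l\otimes\widetilde M$ form an exact complex. Break it into sequences $0\to Z_l\to G_l\to Z_{l-1}\to0$, with $Z_{-1}=Z_d=0$. Put
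\[
\chi_q(G)=\sum_{i\leq q}(-1)^i\dim_k\HH^i(G),\qquad a_l=(-1)^l\chi_l(Z_l),\qquad b_l=(-1)^l\chi_{l-1}(Z_l).
\]
Truncating the long exact cohomology sequence after $\HH^l(G_l)$, after $\HH^{l-1}(Z_{l-1})$, and after $\HH^{l-1}(Z_l)$ gives, respectively,
\[
(-1)^l\chi_l(G_l)\geq a_l-a_{l-1},\qquad
(-1)^l\chi_{l-1}(G_l)\geq b_l-a_{l-1},\qquad
(-1)^l\chi_{l-2}(G_l)\geq b_l-b_{l-1}.
\]
By \eqref{meaning}, $\beta_lE_q(x_l)=\chi_{q-1}(G_l)$ for $q\geq1$. If $j\geq1$, we add the first inequality for $l<j$, the second for $l=j$, and the third for $l>j$. The result is $cL_j\geq b_d=0$.

Now let $j=0$. Since $\HH^0_\m(M)=0$, the kernel of $(F_1\otimes M)_0\to(F_0\otimes M)_0$ embeds in $\HH^0(Z_1)$. Therefore $\beta_0E_0(x_0)-\beta_1E_0(x_1)\geq-\dim_k\HH^0(Z_1)=b_1$. Adding the third inequality for $l\geq2$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem shorter}
Let $h\in\MM_d$ have non-negative entries, and fix $0\leq j<d$. Suppose that $L_j(x_0,\ldots,x_d)\geq0$ for all $x_0<\cdots<x_d$. Then $L_j(x_0,\ldots,x_n)\geq0$ for all $\max\{j-1,0\}\leq n\leq d$ and all $x_0<\cdots<x_n$.
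\end{lemma}

\begin{proof}
We use descending induction on $n$. For $n\geq\max\{j,1\}$ we have
\[
\lim_{x_n\to\infty}x_nL_j(x_0,\ldots,x_n)=L_j(x_0,\ldots,x_{n-1})+(-1)^n\lim_{x\to\infty}\frac{E_{\psi_j(n)}(x)}{x^{n-1}}.
\]
If $n>j$, then $\psi_j(n)=n-1$ and the last term vanishes by \eqref{euler}. If $n=j$, the last term is $-\lim h^n(x)/x^{n-1}\leq0$. In both cases $L_j(x_0,\ldots,x_{n-1})\geq0$.
\end{proof}

\section{An algorithm for the decomposition of local cohomology tables}\label{sec algorithm}

Let $y=(y_1<\cdots<y_s)$. The \emph{lower entries} of $h\in\MM_d$ with respect to $y$ are the numbers $E_0(x)$ with $x>y_1$, and $h^i(x)$ with $1\leq i<s$ and $x\geq y_{i+1}$. All lower entries of $\pi^y$ are zero.

\begin{definition}\label{def admissible}
A table $h\in\MM_d$ is \emph{$y$-admissible} if the following hold.
\begin{enumerate}
\item $h^0=0$, $h^i=0$ for $i>s$, and $h^i(x)=0$ for $1\leq i\leq s$ and $x\leq y_i$.
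\item For $1\leq i\leq s$ we have $h^i(y_i+1)\geq0$, and $h^i(x)\geq0$ for $x\geq y_{i+1}$.
\item $L_j(x_0,\ldots,x_n)\geq0$ whenever $0\leq j<s$, $\max\{j-1,0\}\leq n\leq s$, $x_0>y_1$, and $x_l\geq y_{\psi_j(l)+1}$ for all $l$.
\end{enumerate}
\end{definition}

By \eqref{euler}, the values of the functionals in (3) depend only on the lower entries.

\begin{lemma}\label{lem nonnegative}
If $h$ is $y$-admissible, then all its entries are non-negative, and $E_0\geq0$.
\end{lemma}

\begin{proof}
By (1), $\deg\chi<s$ and $E_{l-1}(y_l)=\chi(y_l)$ for $2\leq l\leq s$. Let $y_i<x<x'<y_{i+1}$. Then $E_{i-1}=\chi+(-1)^ih^i$ at $x$ and at $x'$. A divided difference of $\chi$ at $s+1$ points is zero, and $P_y$ has sign $(-1)^{i-1}$ at $x$ and $x'$. Hence (3) gives
\[
0\leq L_{i-1}(y_2,\ldots,y_i,x,x',y_{i+1},\ldots,y_s)=\frac1{x'-x}\left(\frac{h^i(x')}{|P_y(x')|}-\frac{h^i(x)}{|P_y(x)|}\right).
\]
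Together with (2), this shows that all entries are non-negative.

For $x>y_1$ we have $E_0(x)=L_0(x)\geq0$. For $x\leq y_1$ we have $E_0(x)=\chi(x)$, and Newton's interpolation formula reads
\[
\chi(x)=\sum_{j=1}^{s-1}L_j(y_2,\ldots,y_{j+1})\prod_{l=2}^j(y_l-x)+cP_y(x),\qquad c=\lim_{u\to\infty}\frac{h^s(u)}{u^{s-1}}.
\]
Every term on the right is non-negative.
\end{proof}

Let $h\neq0$ be $y$-admissible. There is a largest sequence $y'$ for which condition (1) holds, and we call it the \emph{staircase} of $h$. Its length is the index of the last nonzero column, and its terms are given by
\[
y'_i+1=\min\big(\{y'_{i+1}\}\cup\{x\mid h^i(x)\neq0\}\big).
\]
Since $y'\geq y$, condition (3) for $y'$ is part of condition (3) for $y$. By Lemma \ref{lem nonnegative}, $h$ is therefore $y'$-admissible.

\begin{algorithm}\label{algo}
The input is an admissible table $h$.
\begin{itemize}
\item[\bf Step 1:] If $h=0$, stop. Otherwise let $y=(y_1<\cdots<y_s)$ be the staircase of $h$.
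\item[\bf Step 2:] Let $q$ be the minimum of $h^i(y_i+1)/|P_y(y_i+1)|$ over the indices $1\leq i\leq s$ with $y_i+1<y_{i+1}$. Replace $h$ by $h-q\pi^y$ and return to Step 1.
\end{itemize}
\end{algorithm}

The number $q$ is rational, and it is positive by the definition of the staircase. Step 2 does not change the lower entries, so $h-q\pi^y$ is again $y$-admissible. It is either zero or has a strictly larger staircase.

Suppose that the algorithm does not stop. It then produces sequences $y^{(0)}<y^{(1)}<\cdots$ and coefficients $q_\nu>0$. By Lemma \ref{lem nonnegative}, applied to the successive remainders,
\begin{equation}\label{bound}
\sum_\nu q_\nu\pi^{y^{(\nu)}}\leq h\qquad\text{and}\qquad\sum_\nu q_\nu E_0\big(\pi^{y^{(\nu)}}\big)\leq E_0(h).
\end{equation}
As $E_0(h)$ vanishes for $x\gg0$, the numbers $y_1^{(\nu)}$ are bounded. We discard finitely many steps, replacing $h$ by the corresponding remainder. We may then assume that, for some $1\leq r<s$,
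\begin{equation}\label{stable}
y^{(\nu)}=\big(y_1,\ldots,y_r,y^{(\nu)}_{r+1},\ldots,y^{(\nu)}_s\big)\quad\text{for all }\nu,\qquad y^{(\nu)}_{r+1}\to\infty.
\end{equation}

\begin{proposition}\label{prop limit}
Assume \eqref{stable}, and let $\tau=\sum_\nu q_\nu\pi^{y^{(\nu)}}$.
\begin{enumerate}
\item We have $r\geq2$ and $\tau^r(x)>0$ for all $x>y_r$.
\item We have $\tau\in\MM_d$ and $E_0(\tau)=\sum_\nu q_\nu E_0(\pi^{y^{(\nu)}})$. For $r\leq i<s$, the column $\tau^i$ is eventually a polynomial of degree less than $i-1$.
\item The table $h-\tau$ is $(y_1,\ldots,y_r)$-admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P_\nu=P_{y^{(\nu)}}$. Evaluating \eqref{bound} at $y_1$ gives $\sum q_\nu P_\nu(y_1)<\infty$. The coefficients of $P_\nu$, as a polynomial in $x-y_1$, are at most $2^sP_\nu(y_1)$ in absolute value. So $Q=\sum q_\nu P_\nu$ is a real polynomial, and it vanishes at $y_2,\ldots,y_r$. For $r\leq i<s$ and $x>y_1$ we have
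\begin{equation}\label{small}
0\leq\tau^i(x)\leq(x-y_1)^{i-1}\sum_{\nu\,:\,y^{(\nu)}_{i+1}>x}q_\nu P_\nu(y_1)=o(x^{i-1})\qquad(x\to\infty).
\end{equation}

For $i>r$, the $i$-th column of the $\nu$-th remainder vanishes for $x\leq y_i^{(\nu)}$. Hence $\tau^i=h^i$, which is eventually a rational polynomial $p_i$. Summing \eqref{euler} over $\nu$ yields
\[
Q(x)=\sum_{i=r}^s(-1)^{i-1}\tau^i(x)\qquad(x>y_r).
\]
Thus $\tau^r$ is eventually a real polynomial $p_r$, and $Q=\sum_{i=r}^s(-1)^{i-1}p_i$. By \eqref{small}, $\deg p_i<i-1$ for $r\leq i<s$. Since $y^{(\nu)}_{r+1}\to\infty$, we have $\tau^r(x)>0$ for all $x>y_r$. Hence $p_r\neq0$ and $r\geq2$.

The equations $Q(y_2)=\cdots=Q(y_r)=0$ show that $p_r$ takes rational values at $r-1$ integers. As $\deg p_r<r-1$, both $p_r$ and $Q$ have rational coefficients. So $\tau^r$ has rational entries. For $1\leq i<r$, the column $\tau^i$ equals $\pm Q$ on $y_i<x<y_{i+1}$ and vanishes elsewhere. Therefore $\tau\in\MM_d$. The formula for $E_0(\tau)$ follows from the characterization of $E_0$ after \eqref{euler}.

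Finally, $h-\tau$ is non-negative by \eqref{bound}, and it satisfies Definition \ref{def admissible}(1) for $(y_1,\ldots,y_r)$. With respect to this sequence it has the same lower entries as $h$. This proves (3).
\end{proof}

The terms of the series $\tau$ are hard to control individually. The next result replaces them by tails.

\begin{proposition}\label{prop finite}
The table $\tau$ is the sum of at most $s-r$ tails and a finite positive rational combination of pure tables.
\end{proposition}

\begin{proof}
For $r\leq i<s$, let $p_i$ be the polynomial that eventually agrees with $\tau^i$, and set $g_i=p_i/\prod_{l=2}^i(x-y_l^{(0)})$. By Proposition \ref{prop limit}, $g_i$ vanishes at infinity, and it is either zero or eventually positive. Choose $N$ such that $\tau^i(x)=p_i(x)$ and $\Delta^jg_i(x)\geq0$ for all $x\geq N$, $r\leq i<s$ and $0\leq j\leq s$. Choose $\nu_0$ such that $y=y^{(\nu_0)}$ has $y_{r+1}\geq N$. It suffices to decompose $\rho=\sum_{\nu\geq\nu_0}q_\nu\pi^{y^{(\nu)}}$.

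For $r\leq i<s$ we apply Notation \ref{tail notation} to $y_1,\ldots,y_i$ and $m=s-i$, and write $\Sigma_i$ for the corresponding series. Let
\[
f_i=\frac{p_i}{\prod_{l=2}^i(x-y_l)}=g_i\prod_{l=2}^i\left(1+\frac{y_l-y_l^{(0)}}{x-y_l}\right).
\]
All iterated differences of the factors in the last product are non-negative for $x>y_i$. By \eqref{leibniz}, $\Delta^{s-i+1}f_i(x)\geq0$ for $x\geq y_{i+1}$. Thus, for $K\geq y_s$, each $\Sigma_i(f_i,K)$ is a tail or zero, and
\[
\sigma=\sum_{i=r}^{s-1}\big(\Sigma_i(f_i,y_{i+1})-\Sigma_i(f_i,K)\big)
\]
is a finite non-negative combination of pure tables.

We claim that $\rho'=\rho-\sum_i\Sigma_i(f_i,K)$ is $y$-admissible for $K\gg0$. Condition (1) of Definition \ref{def admissible} holds by Lemma \ref{lem series}. The lower entries of $\rho$ with respect to $y$ are $\rho^i(x)=p_i(x)$ for $r\leq i<s$ and $x\geq y_{i+1}$, and the others are zero. By Lemma \ref{lem series}, $\sum_i\Sigma_i(f_i,y_{i+1})$ has the same lower entries. Hence $\rho'$ has the same lower entries as $\sigma\in C_d$. These are non-negative, and condition (3) follows from Proposition \ref{prop positivity} and Lemma \ref{lem shorter}. It remains to check the entries $(\rho')^i(y_i+1)$ with $y_i+1<y_{i+1}$. The corresponding entries of $\rho$ are positive, because $\rho\geq q_{\nu_0}\pi^y$, while those of the tails tend to $0$ as $K\to\infty$. This proves the claim.

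By construction, the columns of $\rho'$ of index less than $s$ have finite support. By \eqref{bound} and Proposition \ref{prop limit}(1), Algorithm \ref{algo} must stop when applied to $\rho'$.
\end{proof}

\begin{proposition}\label{prop decomposition}
Let $h$ be $y$-admissible, with $y$ of length $s$.
\begin{enumerate}
\item $h$ is a convergent sum $\sum q_{y'}\pi^{y'}$ over a chain of sequences $y'\geq y$, with $q_{y'}\in\QQ_{>0}$. Moreover $E_0(h)=\sum q_{y'}E_0(\pi^{y'})$.
\item $h$ is the sum of at most $\max\{s-2,0\}$ tails and a finite positive rational combination of pure tables.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $s$ and run Algorithm \ref{algo}. If it stops, we are done. Otherwise $h$ is the sum of a finite combination of pure tables, a series $\tau$ as above, and a $(y_1,\ldots,y_r)$-admissible table, where $2\leq r<s$ and $y_1,\ldots,y_r$ are as in \eqref{stable}. The sequence $(y_1,\ldots,y_r)$ is larger than all those used so far, so (1) follows by induction. For (2), Proposition \ref{prop finite} and induction give at most $(s-r)+(r-2)$ tails.
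\end{proof}

\section{Modules with prescribed tails}\label{sec tails}

This section is devoted to the following result. We keep Notation \ref{tail notation} throughout.

\begin{theorem}\label{thm tails}
Every tail belongs to $C_d$.
\end{theorem}

We construct modules whose tables are series in the $\Pi_u$. Given a tail, we find one whose coefficients have the same leading asymptotics and are termwise no larger. Subtracting it lowers the degree of $p$.

\subsection{Bundles over $\PP^m$}
Let $t$ be a variable, $\nabla=1-t$, and $\qq n=(1-t^n)/\nabla$. For integers $y$ and $v<w$, define
\[
T_y(x)=\frac{\qq{x-y}}{x-y}\quad(x>y),\qquad T_{v,w}(x)=\frac{T_v(x)-t^{w-v}T_w(x)}{\nabla}\quad(x>w).
\]
For a projective bundle $\varphi\colon\PP(W)\to\PP^m$ we use the convention $\varphi_*\OO(1)=W$.

\begin{definition}
Let $Y$ be a set of one or two integers. A \emph{block with roots $Y$} is a vector bundle $\cU$ on some $\PP(W)$, with $W$ globally generated of rank $|Y|+1$, such that:
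\begin{enumerate}
\item $R^q\varphi_*\cU(-x)=0$ unless $x\notin Y$ and $q=\#\{y\in Y\mid y<x\}$;
\item all the $R^q\varphi_*\cU(-x)$ are direct sums of line bundles, whose degrees are bounded below as $x\to-\infty$.
\end{enumerate}
For $x>\max Y$, write $R^{|Y|}\varphi_*\cU(-x)=\bigoplus_u\OO(-u)^{n_u(x)}$. The \emph{character} of the block is the function $x\mapsto\sum_un_u(x)t^u/\prod_{y\in Y}(x-y)$.
\end{definition}

\begin{lemma}\label{lem blocks}
There are blocks with root $y$ and characters $1$ and $T_y$. There is a block with roots $v<w$ and character $T_{v,w}$.
\end{lemma}

\begin{proof}
Recall that $R^{|Y|}\varphi_*\OO(-n-|Y|-1)=(\Sym^nW\otimes\det W)^*$. For one root take $\cU=\OO(y-1)\otimes\varphi^*\det W$, with $W=\OO^2$ or $W=\OO\oplus\OO(1)$.

For two roots, let $\delta=w-v$ and $W=\OO^2\oplus\OO(1)$. Let $\zeta_1,\zeta_2$ be the tautological sections of $\OO_{\PP(W)}(1)$, and $\zeta_3$ that of $\OO_{\PP(W)}(1)\otimes\varphi^*\OO(-1)$. With $\alpha,\beta\in\NN^3$, define $\cU$ by
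\[
0\to\bigoplus_{|\alpha|=\delta-2}\OO(v-2)\otimes\varphi^*\OO(1-\alpha_3)\to\bigoplus_{|\beta|=\delta-1}\OO(v-1)\otimes\varphi^*\OO(1-\beta_3)\to\cU\to0.
\]
Here the summand $\alpha$ maps to the summand $\alpha+\mathbf e_l$ by $c_{\alpha,l}\zeta_l$, for $l=1,2,3$, and the $c_{\alpha,l}\in k^*$ are general. Comparing lexicographic leading terms shows that the first map is injective at every point. So $\cU$ is a vector bundle.

Twist by $\OO(-x)$ and push forward. For $x=v$ the first two terms have no direct images. For $x<v$ they only have $R^0$, and their summands are indexed by pairs $(\alpha,\eta)$ and $(\beta,\eta)$, where $\eta\in\NN^3$ is the exponent of a monomial in the $\zeta_l$. The map preserves $\eta-\alpha$. It is therefore a direct sum of constant matrices, each acting between copies of a single line bundle of degree at least $2-\delta$. This gives (1) and (2) for $x\leq v$.

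For $x>v$ the two terms only have $R^2$. Now the summands are indexed by $(\alpha,\eta)$ with $|\eta|=x-v-1$ and by $(\beta,\eta)$ with $|\eta|=x-v-2$. The map sends $(\alpha,\eta)$ to $\sum_lc_{\alpha,l}(\alpha+\mathbf e_l,\eta-\mathbf e_l)$, so it preserves $\mu=\alpha+\eta$, where
\[
|\mu|=2\delta-3+(x-w).
\]
Its $\mu$-component acts between copies of $\OO(-\mu_3)$. It is the constant matrix from rank $\delta-2$ to rank $\delta-1$ of the poset $\{\gamma\in\NN^3\mid\gamma\leq\mu\}$, with the entry $c_{\alpha,l}$ for each covering relation $\alpha<\alpha+\mathbf e_l$.

This poset is a product of chains, so it has a partition into saturated chains that are symmetric about rank $|\mu|/2$ \cite{dBTK}. These chains match rank $\delta-2$ injectively into rank $\delta-1$ if $x\geq w$, and rank $\delta-1$ injectively into rank $\delta-2$ if $x\leq w$. The nonzero entries of the matrix are independent parameters, so for general values it is injective if $x\geq w$ and surjective if $x\leq w$. Only finitely many different matrices occur, so one choice works for all $\mu$. This proves (1) and (2).

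Finally, let $x>w$ and $n=x-v$. We have $\sigma_j:=\sum_{|\eta|=j}t^{\eta_3}=(j+2-\qq{j+2})/\nabla$, and $\sigma_{j+1}=\sigma_j+\qq{j+2}$. Hence
\[
\sum_un_u(x)t^u=\sigma_{\delta-1}\sigma_{n-2}-\sigma_{\delta-2}\sigma_{n-1}=\frac{n\qq\delta-\delta\qq n}{\nabla}=n(n-\delta)\,T_{v,w}(x).\qedhere
\]
\end{proof}

In characteristic zero, the two-root block can be taken to be a twisted symmetric power of the relative tangent bundle. This is a relative version of the homogeneous supernatural bundles that arise from Bott's theorem (compare \cite{EFW,ES09}). The general coefficients make the construction independent of the characteristic.

\subsection{Positivity of the characters}
Let $\cP$ be the set of functions $\Phi\colon\ZZ_{>y_i}\to\RR[[t]]$ such that $\Delta^r\Phi(x)/\nabla^r$ has non-negative coefficients for all $r\geq0$ and $x>y_i$. By \eqref{leibniz}, $\cP$ is closed under sums and products. It contains all constant functions with non-negative coefficients. For $y\leq y_i$ it contains $t^{x-y}$ and
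\[
U_y(x)=\frac1{(x-y)\nabla}.
\]
Put $\theta=1-\xi+\xi t$, with $\xi\in[0,1]$. Since $\theta^n-\theta^{n+1}=\xi\nabla\theta^n$, for every polynomial $\omega$ we have
\begin{equation}\label{beta}
\frac{\Delta^r}{\nabla^r}\int_0^1\omega(\xi)\,\theta^{x-y-1}\,d\xi=\int_0^1\omega(\xi)\,\xi^r\theta^{x-y-1}\,d\xi.
\end{equation}
So the integral on the left belongs to $\cP$ if $\omega\geq0$ on $[0,1]$ and $y\leq y_i$. Direct integration, together with $\theta-t=(1-\xi)\nabla$, gives
\begin{equation}\label{integrals}
T_y(x)=\int_0^1\theta^{x-y-1}\,d\xi,\qquad
T_{v,w}(x)=\sum_{b=0}^{w-v-1}t^b\int_0^1(1-\xi)\,\theta^{x-v-b-2}\,d\xi.
\end{equation}
Hence, for $y,w\leq y_i$, the functions $T_y$, $T_{v,w}$ and $U_y-T_y=t^{x-y}U_y$ all belong to $\cP$.

Now partition $\{y_2,\ldots,y_i\}$ into the root sets of blocks from Lemma \ref{lem blocks}. Assume that at most one block has two roots, and that exactly $e\geq1$ blocks have character different from $1$. Let $\delta=w-v$ if there is a block with roots $v<w$, and $\delta=1$ otherwise. Let $T$ be the product of the characters. Writing $[t^a]$ for the coefficient of $t^a$, set
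\[
g_a(x)=[t^a]\frac{T(x)}{\nabla^{m+1}},\qquad c_a=[t^a]\frac{\qq\delta}{\nabla^{e+m+1}}.
\]

\begin{lemma}\label{lem modules}
For all sufficiently large $a$:
\begin{enumerate}
\item $g_a$ is proper, and $g_a(x)\sim c_ax^{-e}$ as $x\to\infty$;
\item $\Delta^{m+1}g_a(x)=0$ for $y_i<x<a/(2e)$;
\item $\Sigma(g_a,y_i+1)$ is the table of a module of dimension at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\gg0$ we have $T_y\equiv U_y$ and $T_{v,w}\equiv(U_v-t^\delta U_w)/\nabla$ modulo $t^{a+1}$. This gives (1). By \eqref{leibniz}, \eqref{beta} and \eqref{integrals}, $\Delta^{m+1}T(x)/\nabla^{m+1}$ is a polynomial in $t$ of degree at most $e(x+m+1-y_2)$. This gives (2).

For (3), let $\varphi\colon X\to\PP^m$ be the fiber product of the projective bundles of the blocks, so that $\dim X=s-1$. The product $\OO_X(1)$ of their tautological line bundles is globally generated. Let $\cV$ be the tensor product of $\varphi^*\OO(a)$ and the pullbacks of the blocks.

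By the K\"unneth formula, $R^q\varphi_*\cV(-x)$ vanishes unless $x\notin\{y_2,\ldots,y_i\}$ and $q=\#\{2\leq l\leq i\mid y_l<x\}$. In that case it is a direct sum of line bundles. For $a\gg0$ these line bundles have non-negative degree for all $x\leq y_i+s$, and so have no higher cohomology. For $x>y_i$, the Leray spectral sequence shows that $\cV(-x)$ has cohomology only in degrees $i-1$ and $s-1$. Since $\dim_k\HH^0(\PP^m,\OO(a-u))=[t^a]\,t^u/\nabla^{m+1}$, it also gives
\[
\dim_k\HH^{i-1}(X,\cV(-x))=A(x)g_a(x).
\]

In particular, $\cV(n)$ has no higher cohomology for $n\gg0$. Hence $\cV$ has no higher direct images under the morphism to projective space defined by $\OO_X(1)$. Its direct image is thus a coherent sheaf of dimension at most $s-1$ with the same cohomology table as $\cV$. It follows that
\[
M=\bigoplus_{n\geq-y_1}\HH^0(X,\cV(n))
\]
is a finitely generated module of dimension at most $s$ over a polynomial ring.

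We compare $[M]$ with $\Sigma(g_a,y_i+1)$, using Lemma \ref{lem series} and (2). Both tables satisfy Lemma \ref{lem series}(1), and they have the same $i$-th column. In both, the $s$-th column vanishes for $x\leq y_i+s$ and the remaining columns are zero. So the polynomial $\chi$ of their difference, which has degree less than $s$, vanishes for $y_i<x\leq y_i+s$. It is therefore zero. At each $x$, at most one of $E_0,h^1,\ldots,h^d$ can be nonzero for the difference. By \eqref{euler}, the difference is zero.
\end{proof}

\begin{lemma}\label{lem domination}
Let $f=p/A$ with $p\in\QQ[x]$ and $f\sim\lambda x^{-e}$, where $\lambda>0$ and $1\leq e\leq i-1$. The blocks can be chosen, with $e$ characters different from $1$, in such a way that for all sufficiently large $a$
\[
\Delta^{m+1}\left(\frac f\lambda-\frac{g_a}{c_a}\right)(x)\geq0\qquad\text{for all }x\geq\frac a{2e}.
\]
\end{lemma}

\begin{proof}
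Suppose first that $e=i-1$, so that $f=\lambda/A$. Take $T=\prod_{l=2}^iT_{y_l}$, and let $U=\prod_{l=2}^iU_{y_l}$. Replacing one factor at a time shows that $U-T\in\cP$. Since $[t^a]\,U/\nabla^{m+1}=c_a/A$, the inequality follows.

Now let $e\leq i-2$. Put $v=y_2$ and $w=y_3$, and take $T=T_{v,w}T'$ with $T'=\prod_{l=4}^{e+2}T_{y_l}$. The remaining blocks have character $1$. Set
\[
U'=\prod_{l=4}^{e+2}U_{y_l},\qquad U=\sum_{b=0}^{\delta-1}t^bU_{v+b+1}U',\qquad G_a=[t^a]\frac U{\nabla^{m+1}}.
\]
Then $G_a/c_a$ is a convex combination of the $\delta$ functions $1/\big((x-v-b-1)\prod_{l=4}^{e+2}(x-y_l)\big)$. These do not depend on $a$, and each differs from $f/\lambda$ by a rational function that is $O(x^{-e-1})$. So there is a constant $C$, independent of $a$, such that for $a\gg0$
\begin{equation}\label{error}
\left|\Delta^{m+1}\left(\frac f\lambda-\frac{G_a}{c_a}\right)(x)\right|\leq Cx^{-e-m-2}\qquad\text{for }x\geq\frac a{2e}.
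\end{equation}

We show that the gap between $G_a$ and $g_a$ absorbs this error. For $y\leq y_i$, let
\[
Q_y(x)=t^{x-y}U_y(x)+\int_0^1\xi\,\theta^{x-y-1}\,d\xi.
\]
Then $Q_y\in\cP$, and \eqref{integrals} gives
\[
U-T=\sum_{b=0}^{\delta-1}t^bQ_{v+b+1}U'+T_{v,w}(U'-T').
\]
All the summands belong to $\cP$. Keeping only $Q_{v+1}U'$, and only one term of \eqref{leibniz}, we get
\begin{equation}\label{gap}
\Delta^{m+1}(G_a-g_a)(x)\geq[t^a]\left(\frac{\Delta^{m+1}Q_{v+1}(x)}{\nabla^{m+1}}\,U'(x+m+1)\right).
\end{equation}

Put $n=x-v-1$, and consider the coefficient of $t^b$ in $\Delta^{m+1}Q_{v+1}(x)/\nabla^{m+1}$. If $b\geq n$, then by \eqref{leibniz} the first summand of $Q_{v+1}$ contributes at least $1/(n+m+1)$. If $b<n$, then by \eqref{beta} the second summand contributes
\[
\binom{n-1}b\int_0^1\xi^{b+m+2}(1-\xi)^{n-1-b}\,d\xi=\frac{(b+1)\cdots(b+m+2)}{n(n+1)\cdots(n+m+2)}.
\]
In both cases the coefficient is at least $\min\{b,n\}^{m+2}/(n+m+2)^{m+3}$. For $a\gg0$, $x\geq a/(2e)$ and $a/2\leq b\leq a$, this is at least $(a/(3e))^{m+2}(2x)^{-m-3}$.

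Moreover, $U'(x+m+1)$ is coefficientwise at least $(2x)^{1-e}\nabla^{1-e}$. The coefficients of $\nabla^{1-e}$ in degrees at most $a/2$ add up to $\binom{\lfloor a/2\rfloor+e-1}{e-1}$. Thus \eqref{gap} yields a constant $\varepsilon>0$, independent of $a$ and $x$, such that
\[
\Delta^{m+1}(G_a-g_a)(x)\geq\varepsilon\,a^{e+m+1}x^{-e-m-2}\qquad\text{for }x\geq\frac a{2e}.
\]
Since $c_a=O(a^{e+m})$, we have $\varepsilon a^{e+m+1}/c_a\geq C$ for $a\gg0$. Together with \eqref{error}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tails}]
Let $\Sigma(f,K)$ be a tail, with $f=p/A\sim\lambda x^{-e}$. Since $\Delta^{m+1}f$ is eventually non-negative, $\lambda>0$. We use induction on $\deg p$.

Choose blocks as in Lemma \ref{lem domination}, take $a\geq2eK$ sufficiently large, and put $g=\lambda g_a/c_a$. By Lemma \ref{lem modules}, $\Sigma(g,K)=\Sigma(g,y_i+1)\in C_d$. We have $\Delta^{m+1}(f-g)(x)\geq0$ for all $x\geq K$. Indeed, this follows from Lemma \ref{lem modules}(2) for $x<a/(2e)$, and from Lemma \ref{lem domination} for $x\geq a/(2e)$.

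By Lemma \ref{lem modules}(1), there are $K'\geq K$ and a polynomial $p'$ with $\deg p'<\deg p$ such that $f-g=p'/A$ for $x\geq K'$. Therefore
\[
\Sigma(f,K)=\Sigma(g,K)+\sum_{K\leq u<K'}\Delta^{m+1}(f-g)(u)\,\Pi_u+\Sigma(p'/A,K').
\]
The first two terms belong to $C_d$. The last one is either zero or a tail to which the induction hypothesis applies.
\end{proof}

\section{Supporting hyperplanes and extremal rays of the cone}

By Proposition \ref{prop decomposition}(2) and Theorem \ref{thm tails}, \emph{every admissible table belongs to $C_d$}. The main results now follow quickly.

\begin{theorem}\label{thm inequalities}
A table $h\in\MM_d$ belongs to $C_d$ if and only if its entries are non-negative and $L_j(x_0,\ldots,x_d)\geq0$ for all $0\leq j<d$ and $x_0<\cdots<x_d$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop positivity}. Conversely, assume that they hold. The table $h'=h-\sum_ah^0(a)[k(a)]$ has zero $0$-th column, and the functionals take the same values on $h'$ as on $h$. By Lemma \ref{lem shorter}, $h'$ is $y$-admissible for any $y$ of length $d$ with $y_d\ll0$. Hence $h'\in C_d$, and so $h\in C_d$.
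\end{proof}

\begin{theorem}\label{thm rays}
The extremal rays of $C_d$ are those spanned by the tables $[k(a)]$ and $\pi^y$. Every element of $C_d$ is a finite non-negative rational combination of the $[k(a)]$ plus a convergent sum $\sum q_y\pi^y$ over a chain, with $q_y\in\QQ_{>0}$. It is also the sum of at most $\max\{d-2,0\}$ tails and a finite positive rational combination of extremal tables, and this bound is sharp.
\end{theorem}

\begin{proof}
Let $h\in C_d$, and let $h'$ be the admissible table in the previous proof. Proposition \ref{prop decomposition}, applied to $h'$, gives both decompositions.

Suppose that $h$ spans an extremal ray. If $h^0\neq0$, then $h$ is a multiple of some $[k(a)]$, because $h'\in C_d$. Otherwise, one step of Algorithm \ref{algo} writes $h$ as $q\pi^y$ plus an admissible table. The latter belongs to $C_d$, so $h$ is a multiple of $\pi^y$.

Conversely, $[k(a)]$ is clearly extremal. Let $\pi^y=h_1+h_2$ with $h_1,h_2\in C_d$, and let $s$ be the length of $y$. The functions $E_0,h^0,\ldots,h^d$ are non-negative for $h_1$ and $h_2$. So for $h_1$ they vanish wherever they vanish for $\pi^y$. Then $\chi(h_1)$ has degree less than $s$ and vanishes at $y_2,\ldots,y_s$, which gives $\chi(h_1)=cP_y$. By \eqref{euler}, $h_1=c\pi^y$.

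For sharpness, let $d\geq3$. For each $2\leq i<d$ take a tail with $m=d-i$ and $p=1$, and let $h$ be the sum of these. Consider any expression of $h$ as a finite positive combination of extremal tables and tails. No summand can involve a sequence of length $s<d$, since $h^s$ would then grow like $x^{s-1}$. Among the columns of index less than $d$, each tail in the expression thus has exactly one of infinite support, and each extremal table has none. As $h$ has $d-2$ such columns, at least $d-2$ tails are needed.
\end{proof}

For $d\geq3$, the sharpness statement recovers Meng's theorem \cite{Meng} that the extremal rays do not generate $C_d$.

\begin{example}
Let $d=3$ and $I=(z_1,z_2)\subseteq k[z_1,z_2,z_3]$. The nonzero entries of $[I]$ are $h^2(x)=1$ for $x\geq1$ and $h^3(x)=\binom{x-1}2$ for $x\geq3$. This table is the tail with $i=2$, $m=1$, $(y_1,y_2)=(-1,0)$, $p=1$ and $K=1$:
\[
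[I]=\sum_{u\geq1}\frac2{u(u+1)(u+2)}\,\pi^{(-1,0,u+1)}.
\]
This is the module version of \cite[Example 0.3]{ES10}. The table $[I]$ spans an extremal ray of the subcone studied in \cite{CDS}, but not of $C_3$. Splitting off the first term of the series gives $3[I]=\pi^{(-1,0,2)}+[I^2(1)]$.
\end{example}

We close with two consequences for sheaves. We write the cohomology table of a coherent sheaf $\cF$ on $\PP^{d-1}$ as $\gamma_i(x)=\dim_k\HH^i(\cF(-x))$. By \eqref{meaning}, the linear map
\[
S(h)=(E_1,h^2,\ldots,h^d)
\]
sends $[M]$ to the cohomology table of $\widetilde M$. It sends $\pi^y$ to the supernatural table with root sequence $(-y_2,\ldots,-y_s)$, normalized as in \cite{ES10}. By \cite[Theorem 0.2]{ES10}, the table of a coherent sheaf has a unique expression as a series of such tables, with positive real coefficients, whose root sequences form a chain.

\begin{corollary}\label{cor rational}
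For every coherent sheaf on projective space, all coefficients of this series are rational.
\end{corollary}

\begin{proof}
Write $\cF=\widetilde M$ with $\HH^0_\m(M)=0$, and apply $S$ to the decomposition of $[M]$ in Proposition \ref{prop decomposition}(1). The result is a series over a chain of root sequences. Only finitely many values of $y_1$ occur, since the chain has a lower bound and $E_0$ vanishes for $x\gg0$. So each root sequence receives a finite sum of rational coefficients. We conclude by uniqueness.
\end{proof}

\begin{corollary}\label{cor sheaves}
Let $\gamma_0,\ldots,\gamma_{d-1}\colon\ZZ\to\QQ_{\geq0}$. Some positive multiple of $\gamma$ is the cohomology table of a coherent sheaf on $\PP^{d-1}$ if and only if the following hold.
\begin{enumerate}
\item $\gamma_i(x)=0$ for $i>0$ and $x\ll0$, and each $\gamma_i$ agrees for $x\gg0$ with a polynomial of degree at most $i$.
\item $\sum_i(-1)^i\gamma_i$ is a polynomial.
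\item $L_j(x_0,\ldots,x_d)\geq0$ for $1\leq j<d$ and $x_0<\cdots<x_d$, where $E_q=\sum_{i<q}(-1)^i\gamma_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm inequalities} and \eqref{meaning}. For sufficiency, choose $y_1$ such that $\gamma_i(x)=0$ for $i>0$ and $x\leq y_1+d$. Let $y=(y_1,y_1+1,\ldots,y_1+d-1)$. Define $h\in\MM_d$ by $h^0=0$ and $h^{i+1}=\gamma_i$ for $i\geq1$, with $h^1(x)=\gamma_0(x)$ for $x>y_1$ and $h^1(x)=0$ otherwise. By (2), $E_0(h)=\gamma_0-h^1$, and hence $S(h)=\gamma$. It suffices to show that $h$ is $y$-admissible.

In view of Lemma \ref{lem shorter}, only the inequalities $L_0(x_0,\ldots,x_n)\geq0$ with $x_0>y_1$ remain to be checked. Here $E_0$ vanishes at $x_0$ and $x_1$, so we may assume $n\geq2$. Let $\omega(x)=1/((x-x_0)(x-x_1))$. The Leibniz rule for divided differences gives
\[
L_0(x_0,\ldots,x_n)=\sum_{l=2}^nL_{l-1}(x_2,\ldots,x_l)\cdot(-1)^{n-l}\omega[x_l,\ldots,x_n].
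\]
The first factor of each term is non-negative by Lemma \ref{lem shorter}. The second is non-negative because the derivatives of $\omega$ alternate in sign on $(x_1,\infty)$.
\end{proof}

\end{document}
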